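\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\Ex}{\mathcal E_b}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\erm}{\widehat\omega_b^{\mathrm{ERM}}}
\newcommand{\T}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\newtheorem*{theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\title{The Minimax Risk of Proper Linear Regression\\ and a Deviation-Optimal Non-Linear Predictor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider regression with the squared loss against a Euclidean ball of radius $b$ in $\R^d$, given $n$ samples with $\|X\|\le r$ and $|Y|\le m$. We prove that, for all values of these parameters, the minimax excess risk of proper estimators is of order $\min\{m^2,\,mrb/\sqrt n,\,d(m+rb)^2/n\}$. In the regime where Va\v{s}kevi\v{c}ius and Zhivotovskiy obtained the lower bound $d^{3/2}/n$ for constrained least squares, the true order is $d^2/n$, and no estimator returning a linear function does better. We also determine the worst-case risk of constrained least squares for all parameters. Finally, we construct a non-linear predictor with excess risk $O(m^2(d+\log(1/\delta))/n)$ with probability $1-\delta$, assuming only that $\E[Y^2\mid X]\le m^2$. This bound is optimal and removes the logarithmic factor from a result of Mourtada, Va\v{s}kevi\v{c}ius and Zhivotovskiy.
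\end{abstract}

\section{Introduction}

Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent copies of a pair $(X,Y)\in\R^d\times\R$ with unknown distribution $P$. The \emph{risk} of a predictor $f$ is $R(f)=\E(Y-f(X))^2$, and we write $R(\omega)$ when $f=\ip{\omega}{\cdot}$. The benchmark is the ball $\W_b=\{\omega\in\R^d:\|\omega\|\le b\}$, and the \emph{excess risk} is
\[
\Ex(f)=R(f)-\min_{\omega\in\W_b}R(\omega).
\]
An estimator is \emph{proper} if it takes values in $\W_b$. The standard example is constrained least squares $\erm$, a minimizer of the empirical risk over $\W_b$.

Suppose that all we know about $P$ is that $\|X\|\le r$ and $|Y|\le m$. For $rb\ge2m$, Shamir \cite{Sh} proved that the worst-case expected excess risk of every proper estimator is at least of order
\begin{equation}\label{eq:shamir}
\min\Big\{m^2,\ \frac{mrb}{\sqrt n},\ \frac{dm^2+r^2b^2}{n}\Big\},
\end{equation}
and conjectured that $\erm$ attains this rate. Va\v{s}kevi\v{c}ius and Zhivotovskiy \cite{VZ} disproved the conjecture. For $r=m=1$, $b\sim\sqrt d$ and $n\gtrsim d^3\log d$, they found a distribution on which $\erm$ has excess risk $\Omega(d^{3/2}/n)$, whereas \eqref{eq:shamir} is of order $d/n$. They also observed that the non-linear predictor of Forster and Warmuth \cite{FW} achieves $O(dm^2/n)$ in expectation for arbitrary covariates.

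This separation is incomplete in three respects. The known upper bound for $\erm$ in that regime is $d^2/n$. The lower bound concerns one algorithm, so another proper estimator might still attain \eqref{eq:shamir}. And the guarantee of \cite{FW} holds only on average: that predictor can have excess risk of order $m^2$ with constant probability \cite{MVZ}. We are led to the following question.
\begin{framed}
\noindent What is the smallest worst-case excess risk of a proper estimator, and when does least squares attain it? Can a non-linear predictor attain the rate $dm^2/n$ with optimal confidence, whatever the covariates?
\end{framed}
We answer both parts up to absolute constants. In the regime of \cite{VZ}, the answer reads as follows.

\begin{theorem*}[An informal statement]
Let $r=m=1$, $b\sim\sqrt d$ and $n\gtrsim d^3$. For every estimator $\widehat\omega$ with values in $\R^d$ there is a distribution such that
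\[
\E\,\Ex(\widehat\omega)\gtrsim\frac{d^2}{n},
\]
and $\erm$ matches this bound. On the other hand, there is a non-linear predictor $\widehat f$ such that for all $n,d$, all $\delta\in(0,1)$ and all distributions with $\E[Y^2\mid X]\le m^2$, with probability at least $1-\delta$,
\[
R(\widehat f)-\inf_{\omega\in\R^d}R(\omega)\lesssim\frac{m^2(d+\log(1/\delta))}{n}.
\]
\end{theorem*}

The gap between linear and non-linear predictors in this regime is therefore a factor of $d$. It is caused by the linearity of the output, and replacing least squares by another fitting criterion does not reduce it.

\subsection{Related Work}

\paragraph*{Proper estimators.}
To our knowledge, \eqref{eq:shamir} was the best lower bound for general proper estimators, and \cite[Theorem 3.1]{VZ} the best for $\erm$ in the regime above. Our construction draws on both. Shamir's one-dimensional example mixes a frequent short covariate with a rare long one, and \cite{VZ} identifies large residuals at points of high leverage as the source of difficulty. That this difficulty should affect all linear estimators is suggested by the asymptotic efficiency of least squares for the best linear predictor \cite{Ch}. The upper bounds we need for proper estimators are known \cite{SST,VZ}.

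\paragraph*{Distribution-free deviation bounds.}
Mourtada, Va\v{s}kevi\v{c}ius and Zhivotovskiy \cite{MVZ} asked whether the optimal trade-off between accuracy and confidence is attainable with no assumption on $X$. Under $\E[Y^2\mid X]\le m^2$, they obtained the bound $m^2(d\log(n/d)+\log(1/\delta))/n$ by aggregating truncated linear functions, with an estimator that depends on $\delta$. For bounded data, van der Hoeven, Zhivotovskiy and Cesa-Bianchi \cite{HZC} gave an efficient estimator, also with extra logarithmic factors. We follow \cite{MVZ} in aggregating truncated linear functions. Our aggregation rule is a variant of $Q$-aggregation \cite{DRZ,LR} in which differences of losses are truncated, in the spirit of \cite{AC,BBS}.

\subsection{Summary of our Techniques and Results}

The lower bound hides $k$ signs in the covariances between one coordinate and $k$ others. The optimal vector has a first coordinate of order $b$, which amplifies every error made in estimating these covariances.

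For the non-linear predictor, the obstacle is that entropy bounds for VC classes lose a logarithm under localization. We show that truncated linear functions have local complexity $O(d)$ for every design (Lemma~\ref{lem:offset}). The proof covers the localized class by random ellipsoids built from subsamples. It combines a sampling argument in the style of Clarkson and Shor \cite{CS} with the leverage score estimate of Cohen et al.\ \cite{CLM}. The result is expressed through offset Rademacher processes \cite{LRS}.

Our contributions are the following.
\begin{enumerate}
\item Theorem~\ref{thm:proper} gives the minimax risk of proper estimators for all $n,d,r,b,m$. In particular, no proper estimator attains \eqref{eq:shamir} in general.
\item Theorem~\ref{thm:erm} gives the worst-case risk of $\erm$ for all parameters and every way of breaking ties.
\item Theorem~\ref{thm:nonlinear} gives the optimal distribution-free deviation bound, attained by one estimator at all confidence levels.
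\end{enumerate}

\subsection{Notation}

We write $s\lesssim t$ if $s\le ct$ for an absolute constant $c$, whose value may change between lines, and $s\sim t$ if $s\lesssim t\lesssim s$. The set of distributions with $\|X\|\le r$ and $|Y|\le m$ almost surely is $\mathcal P$. Truncation at level $a$ is $[t]_a=\max\{-a,\min\{t,a\}\}$. For a function $g$ of $(x,y)$, $Pg$ and $P_ng$ are its population and sample means. The $\eps_i$ are independent uniform signs. Estimators may be randomized. Finally,
\[
\Psi=\min\Big\{m^2,\ \frac{mrb}{\sqrt n},\ \frac{d(m+rb)^2}{n}\Big\},\qquad L=\log(e\min\{n,d\}).
\]

\section{Upper Bounds for Proper Estimators}\label{sec:upper}

We first collect the known upper bounds. Let $\omega_b^*$ minimize $R$ over $\W_b$, and put $\xi_n=Y_n-\ip{\omega_b^*}{X_n}$ and $\widehat\Sigma_\lambda=\frac1n(\lambda I_d+\sum_iX_iX_i^\T)$. By \cite[Theorem 2.1]{VZ}, for every $P\in\mathcal P$ and $\lambda>0$,
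\[
\E\,\Ex(\erm)\lesssim\frac{\E\,\xi_n^2X_n^\T\widehat\Sigma_{\lambda r^2}^{-1}X_n}{n}+\frac{(\lambda+L)r^2b^2}{n}.
\]
(The statement there has $\log\min\{n,d\}$ in place of $L$. The proof gives the form above, and the difference matters only if $\min\{n,d\}=1$.)

The first term is at most $d(m+rb)^2/n$, because $|\xi_n|\le m+rb$ and $\E X_n^\T\widehat\Sigma_{\lambda r^2}^{-1}X_n\le d$. It is also at most $m^2/\lambda$, because $\E\xi_n^2\le R(0)\le m^2$. Optimizing over $\lambda$ gives
\begin{equation}\label{eq:ermupper}
\E\,\Ex(\erm)\lesssim\min\Big\{\frac{mrb}{\sqrt n},\frac{d(m+rb)^2}{n}\Big\}+\frac{r^2b^2L}{n}.
\end{equation}

\begin{Proposition}\label{prop:upper}
There is a proper estimator with $\sup_{P\in\mathcal P}\E\,\Ex(\widehat\omega)\lesssim\Psi$.
\end{Proposition}
\begin{proof}
The zero vector achieves $m^2$. Since $L\le d$, \eqref{eq:ermupper} shows that $\erm$ achieves $d(m+rb)^2/n$. It remains to achieve $mrb/\sqrt n$ when $rb\le m\sqrt n$, which we do as in \cite{SST}.

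Run projected gradient descent over $\W_b$ on the losses $\ell_t(\omega)=(Y_t-\ip{\omega}{X_t})^2$, starting from $\omega_1=0$, with step $\eta=b/(4rm\sqrt n)$. Since $\|\nabla\ell_t\|^2\le4r^2\ell_t$, the usual telescoping argument gives
\[
\sum_{t=1}^n\big(\ell_t(\omega_t)-\ell_t(\omega_b^*)\big)\le\frac{b^2}{2\eta}+2\eta r^2\sum_{t=1}^n\ell_t(\omega_t).
\]
Thus $\Delta=\frac1n\sum_t\E\,\Ex(\omega_t)$ satisfies $\Delta\le b^2/(2\eta n)+2\eta r^2(\Delta+m^2)$. As $2\eta r^2\le1/2$, we get $\Delta\le5mrb/\sqrt n$. By convexity, the average of the iterates obeys the same bound.
\end{proof}

\section{Main Results}

We now show that none of the bounds of Section~\ref{sec:upper} can be improved. We describe the main construction for $r=m=1$, $b\ge2$ and $d\ge2$. Denote the basis vectors by $e_0,\dots,e_{d-1}$. For $1\le k\le d-1$, $\theta\in(0,1/2]$ and $\sigma\in\{\pm1\}^k$, let
\begin{equation}\label{eq:bad}
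(X,Y)=\begin{cases}
(e_0/b,\ 1)&\text{with probability }\frac12,\\[2pt]
\big((e_0+se_j)/\sqrt2,\ 0\big)&\text{with probability }\frac{1+s\sigma_j\theta}{2kb^2},\quad s=\pm1,\ 1\le j\le k,\\[2pt]
(0,0)&\text{otherwise.}
\end{cases}
\end{equation}
The first atom forces $\omega_0$ to be of order $b$. The rare atoms then have residuals of order $b$, and the best choice of $\omega_j$ is $-\theta\sigma_j\omega_0$. Missing these values costs about $\theta^2$. The signs cannot be learned if $\theta^2\lesssim kb^2/n$, and the optimum stays in $\W_b$ if $\theta^2\le1/k$. Balancing these two constraints gives the rate. Note that $Y$ is a function of $X$ that does not depend on $\sigma$, so the problem is easy for a non-linear predictor.

\begin{Theorem}\label{thm:proper}
For all $n,d\ge1$ and $r,b,m>0$,
\[
\inf_{\widehat\omega\ \mathrm{proper}}\ \sup_{P\in\mathcal P}\E\,\Ex(\widehat\omega)\sim\min\Big\{m^2,\ \frac{mrb}{\sqrt n},\ \frac{d(m+rb)^2}{n}\Big\}.
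\]
If $rb\ge m/\sqrt n$, the lower bound holds for all estimators with values in $\R^d$.
\end{Theorem}

For $r=m=1$ and $b\sim\sqrt d$, the rate is $\min\{1,\sqrt{d/n},d^2/n\}$. More generally, if $rb\ge2m$ and $n\ge(drb/m)^2$, it exceeds \eqref{eq:shamir} by a factor of order $\min\{d,(rb/m)^2\}$.

\begin{Theorem}\label{thm:erm}
For all $n,d\ge1$, all $r,b,m>0$ and every rule for choosing among empirical minimizers,
\[
\sup_{P\in\mathcal P}\E\,\Ex(\erm)\sim\min\Big\{\frac{mrb}{\sqrt n},\frac{d(m+rb)^2}{n}\Big\}+\frac{r^2b^2\log(e\min\{n,d\})}{n}.
\]
\end{Theorem}

With $t=rb/(m\sqrt n)$, the ratio of the rates in the two theorems is of order $1+(t+t^2)L$. Hence \emph{constrained least squares is minimax among proper estimators, up to a constant, exactly when $rbL\lesssim m\sqrt n$}. This range contains the regime of \cite{VZ}.

\subsection{An Optimal Non-Linear Predictor}

We now drop all assumptions on $X$. Let $f_\omega(x)=[\ip{\omega}{x}]_{3m}$. For a finitely supported probability measure $\rho$ on $\R^d$, let $f_\rho=\E_{\omega\sim\rho}f_\omega$. Define the truncated difference of losses
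\[
\Lambda(s,t,y)=\big[(s-y)^2-(t-y)^2\big]_{64m^2}
\]
and, for $v\in\R^d$, the comparison function
\[
\Gamma_{\rho,v}(x,y)=\E_{\omega\sim\rho}\Big[\Lambda(f_\omega(x),f_v(x),y)-\tfrac12(f_\omega(x)-f_v(x))^2\Big]+(f_\rho(x)-f_v(x))^2.
\]
Let $\mathcal M$ be the countable set of probability measures with finite support in $\mathbb Q^d$ and rational weights. Let $\widehat\rho$ be the first element of $\mathcal M$, in a fixed enumeration, for which
\begin{equation}\label{eq:estimator}
\sup_{v\in\R^d}P_n\Gamma_{\widehat\rho,v}\le\frac{m^2}{n},\qquad\text{and set}\qquad\widehat f=[f_{\widehat\rho}]_m.
\end{equation}
We show below that $\widehat\rho$ always exists. When $|Y|\le m$, the truncation in $\Lambda$ is inactive. Then \eqref{eq:estimator} is an approximate first-order condition for minimizing the $Q$-aggregation criterion $\frac12P_n(f_\rho-y)^2+\frac12\E_{\omega\sim\rho}P_n(f_\omega-y)^2$.

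\begin{Theorem}\label{thm:nonlinear}
Suppose that $\E[Y^2\mid X]\le m^2$ almost surely. For all $n,d\ge1$ and $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
R(\widehat f)-\inf_{\omega\in\R^d}R(\omega)\le R(\widehat f)-\inf_{v\in\R^d}R(f_v)\lesssim\frac{m^2(d+\log(1/\delta))}{n}.
\]
\end{Theorem}

Since $\widehat f$ does not depend on $\delta$, integrating the tail recovers the bound $dm^2/n$ in expectation. The use of two truncation levels is important in the proof. On the region where the comparator is large, the complexity of the class is paid for by the gain from truncating $f_{\widehat\rho}$ at the lower level $m$.

The next result, proved in Appendix~\ref{app:extra}, shows that the bound is optimal. It also shows that for bounded responses $m$ need not be known, as is the case for the predictor of \cite{FW}.

\begin{Proposition}\label{prop:extra}
(a) For every estimator $\widehat g$ and $\delta\le1/8$, there is a distribution with $|Y|\le m$ under which, with probability at least $\delta$,
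\[
R(\widehat g)-\inf_{\omega\in\R^d}R(\omega)\gtrsim m^2\min\Big\{1,\frac{d+\log(1/\delta)}n\Big\}.
\]
(b) There is an estimator $\widetilde f$, depending on neither $m$ nor $\delta$, such that whenever $|Y|\le m$, with probability at least $1-\delta$ we have $R(\widetilde f)-\inf_{\omega\in\R^d}R(\omega)\lesssim m^2(d+\log(1/\delta))/n$.
\end{Proposition}

These guarantees are statistical. We do not know whether the bound of Theorem~\ref{thm:nonlinear} can be achieved in polynomial time.

\section{Proofs}

Replacing $(X,Y,\omega)$ by $(X/r,Y/m,r\omega/m)$, we assume $r=m=1$ in the proofs of Theorems~\ref{thm:proper} and~\ref{thm:erm}. We likewise assume $m=1$ in the proof of Theorem~\ref{thm:nonlinear}.

\subsection{Proof of Theorem~\ref{thm:proper}}\label{sec:properproof}

The upper bound is Proposition~\ref{prop:upper}. For the lower bound we use a form of Assouad's lemma (see \cite[Chapter 2]{Ts}).

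\begin{Lemma}\label{lem:assouad}
Let $(P_\sigma)_{\sigma\in\{\pm1\}^k}$ be distributions such that flipping one coordinate of $\sigma$ exchanges the masses $p(1+\theta)$ and $p(1-\theta)$ of two atoms and changes nothing else. Suppose that $\theta\le1/2$ and $16np\theta^2\le1$. Draw $\sigma$ uniformly, and then draw $n$ samples from $P_\sigma$. For any estimator $\widehat\sigma$, the fraction $H$ of wrong coordinates satisfies $\E H\ge1/4$.
\end{Lemma}
\begin{proof}
The Kullback--Leibler divergence between neighbours is $2p\theta\log\frac{1+\theta}{1-\theta}\le8p\theta^2$. By Pinsker's inequality, the laws of the corresponding samples are within $1/2$ in total variation. Each coordinate is therefore wrong with probability at least $1/4$.
\end{proof}

\paragraph*{The case $b\ge2$, $d\ge2$.}
Take the distributions \eqref{eq:bad} with
\[
k=\min\{d-1,\lceil\sqrt n/b\rceil\},\qquad\theta^2=\min\Big\{\frac14,\frac1k,\frac{kb^2}{8n}\Big\}.
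\]
The rare atoms have total mass $b^{-2}\le1/4$, so $P_\sigma\in\mathcal P$. Lemma~\ref{lem:assouad} applies with $p=1/(2kb^2)$. We have $1/k\ge\frac12\min\{1,b/\sqrt n\}$ and $k\ge\min\{d/2,\sqrt n/b\}$, so that
\[
\theta^2\ge\tfrac1{16}\min\{1,\,b/\sqrt n,\,db^2/n\}\gtrsim\Psi.
\]
In terms of $z=\omega/b$,
\begin{align*}
R(\omega)&=\frac12(1-z_0)^2+\frac1{2k}\sum_{j=1}^k\big(z_0^2+z_j^2+2\theta\sigma_jz_0z_j\big)\\
&=\frac12(1-z_0)^2+\frac{1-\theta^2}2z_0^2+\frac1{2k}\sum_{j=1}^k(z_j+\theta\sigma_jz_0)^2.
\end{align*}
A global minimizer is given by $z_0^*=1/(2-\theta^2)\in[1/2,4/7]$, $z_j^*=-\theta\sigma_jz_0^*$ for $1\le j\le k$, and zeros elsewhere. It satisfies $\|z^*\|^2\le\frac{16}{49}(1+k\theta^2)<1$, so $bz^*\in\W_b$. Consequently, for every $\omega\in\R^d$,
\[
\Ex(\omega)=\frac{2-\theta^2}2(z_0-z_0^*)^2+\frac1{2k}\sum_{j=1}^k(z_j+\theta\sigma_jz_0)^2.
\]
Put $\widehat\sigma_j=-\operatorname{sign}(z_j)$, with ties broken arbitrarily. If $z_0\le1/4$, the first term is at least $7/128\ge\theta^2/32$. If $z_0>1/4$, each wrong coordinate has $\sigma_jz_j\ge0$, and hence $|z_j+\theta\sigma_jz_0|\ge\theta/4$. In both cases $\Ex(\omega)\ge\theta^2H/32$. By Lemma~\ref{lem:assouad}, $\E\,\Ex(\widehat\omega)\ge\theta^2/128$ for some $\sigma$.

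\paragraph*{The case $b\ge2$, $d=1$.}
Let $k=1$ and $\theta^2=\min\{1/4,b^2/(8n)\}\gtrsim\Psi$. Give mass $1/2$ to $(1/b,1)$, mass $(1+\sigma\theta)/(2b^2)$ to $(1,0)$, mass $(1-\sigma\theta)/(2b^2)$ to $(0,1)$, and the rest to $(0,0)$. Up to an additive constant, the risk is $\frac12(1-z)^2+\frac12(1+\sigma\theta)z^2$ with $z=\omega/b$. It is minimized at $z^*=1/(2+\sigma\theta)<1$, and $\Ex(\omega)=\frac12(2+\sigma\theta)(z-z^*)^2$.

Put $\widehat\sigma=\operatorname{sign}(1/2-z)$. If $\widehat\sigma\ne\sigma$, then $|z-z^*|\ge\theta/(2(2+\sigma\theta))$, so $\Ex(\omega)\ge\theta^2/20$. Lemma~\ref{lem:assouad} with $p=1/(2b^2)$ gives the claim.

\paragraph*{The case $n^{-1/2}\le b<2$.}
We use the standard well-specified family, as in \cite{Sh}:
\begin{equation}\label{eq:wellspec}
X\text{ is uniform on }k\text{ basis vectors }e_1,\dots,e_k,\qquad Y\in\{\pm1\},\qquad\E[Y\mid X=e_j]=\theta\sigma_j.
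\end{equation}
Take $k=\min\{d,\lceil b\sqrt n\rceil\}$ and $\theta^2=\min\{1/4,\,k/(8n),\,b^2/k\}$. Since $k\le2b\sqrt n$, we have $\theta^2\ge\frac18\min\{1,b/\sqrt n,d/n\}\gtrsim\Psi$. The regression function is linear, with coefficient vector $\theta\sigma\in\W_b$. For any predictor $f$, setting $\widehat\sigma_j=\operatorname{sign}f(e_j)$ gives
\begin{equation}\label{eq:wellexcess}
R(f)-R(\theta\sigma)=\frac1k\sum_{j=1}^k(f(e_j)-\theta\sigma_j)^2\ge\theta^2H.
\end{equation}
Lemma~\ref{lem:assouad} applies with $p=1/(2k)$.

\paragraph*{The case $b<n^{-1/2}$.}
Use \eqref{eq:wellspec} with $k=1$ and $\theta^2=1/(8n)$, so that $R(\omega)=1-2\theta\sigma\omega_1+\omega_1^2$. With $t=\min\{\theta,b\}\ge b/\sqrt8$, the minimum over $\W_b$ is at most $1-\theta t$. A vector with $\sigma\omega_1\le0$ has risk at least $1$, and every vector in $\W_b$ has non-negative excess risk. So a proper estimator has $\E\,\Ex(\widehat\omega)\ge\theta t/4\ge b/(32\sqrt n)\gtrsim\Psi$ for some $\sigma$. This is the only case in which we used $\widehat\omega\in\W_b$. \qed

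\subsection{Proof of Theorem~\ref{thm:erm}}

The upper bound is \eqref{eq:ermupper}. By Theorem~\ref{thm:proper}, it suffices to prove the lower bound $b^2L/n$. Indeed, if $b\le\sqrt n$, the minimum in the statement equals $\Psi$, and otherwise it is at most $b^2/n$. We adapt the coupon collector example of \cite[Proposition 2.3]{VZ}, adding an atom that forces \emph{every} minimizer to have a large norm.

Let $k=\min\{d,\lfloor\sqrt n\rfloor\}$ and $p=\log(ek)/(2n)$. Then $kp\le1/2$ and $p\gtrsim L/n$. Let $\tau=\min\{1,pb/4,1/(2b)\}$. Give mass $p$ to each of $(e_1,0),\dots,(e_k,0)$, and the remaining mass to $(x_0,1)$, where $x_0=\tau(e_1+\dots+e_k)/\sqrt k$. Let $E$ be the event that $X_1=x_0$, $Y_1=1$, and some atom $(e_j,0)$ is absent from the sample.

Let $K$ count the atoms $(e_j,0)$ absent from the last $n-1$ observations, and put $q=(1-p)^{n-1}\ge e^{-2pn}=1/(ek)$. Then $\E K=kq$. Since $1-2p\le(1-p)^2$, we also have $\E K^2\le kq+k^2q^2$. Therefore $\Pr(K>0)\ge kq/(1+kq)\ge1/4$, and $\Pr(E)\ge1/8$.

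On $E$, the first $k$ coordinates of any empirical minimizer $\omega$ form a vector of norm $b$. Otherwise, we could set the remaining coordinates to zero and slightly increase $\omega_j$ for an absent $j$, staying in $\W_b$. This would strictly decrease the empirical risk, because $\ip{\omega}{x_0}\le\tau b<1$. Hence on $E$,
\[
\Ex(\erm)\ge R(\erm)-R(0)\ge pb^2-2\tau b\ge pb^2/2.
\]
The excess risk is non-negative off $E$, so $\E\,\Ex(\erm)\ge pb^2/16$. \qed

\subsection{Proof of Theorem~\ref{thm:nonlinear}}

The proof rests on two lemmas, which we state here and prove in Appendix~\ref{app:lemmas}. Call $\varphi:\R\to\R$ \emph{admissible} if $\varphi(0)=0$, $\varphi$ is $1$-Lipschitz, and its total variation on $\R$ is at most $1$. The first lemma is where the logarithm is saved.

\begin{Lemma}\label{lem:offset}
For every $\gamma>0$ there are $\lambda_\gamma,C_\gamma>0$, depending only on $\gamma$, with the following property. For all $x_1,\dots,x_n\in\R^d$, all admissible $\varphi_1,\dots,\varphi_n$ and all $0<\lambda\le\lambda_\gamma$,
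\[
\E\exp\Big(\lambda\sup_{u\in\R^d}\sum_{i=1}^n\big[\eps_i\varphi_i(\ip{u}{x_i})-\gamma\min\{1,\ip{u}{x_i}^2\}\big]\Big)\le e^{C_\gamma d}.
\]
\end{Lemma}

The second lemma transfers this bound to our criterion. Let $D(u)=\E\min\{1,\ip{u}{X}^2\}$.

\begin{Lemma}\label{lem:deviation}
Suppose that $\E[Y^2\mid X]\le1$, and fix $v\in\R^d$. With probability at least $1-\delta$, for all $\rho\in\mathcal M$,
\[
(P-P_n)\Gamma_{\rho,v}\le\frac1{12}\E_{\omega\sim\rho}D(\omega-v)+c\,\frac{d+\log(1/\delta)}n.
\]
\end{Lemma}

\paragraph*{Existence of $\widehat\rho$.}
The vectors $(f_v(X_i))_{i\le n}$ form a bounded subset of $\R^n$, in which those with rational $v$ are dense. For a fixed sample, $P_n\Gamma_{\rho,v}$ is a Lipschitz function of this vector, uniformly in $\rho$. So there is a finite $F\subset\mathbb Q^d$ with
\[
\sup_{v\in\R^d}P_n\Gamma_{\rho,v}\le\max_{v\in F}P_n\Gamma_{\rho,v}+\frac1{2n}\qquad\text{for every }\rho.
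\]
For probability measures $\rho,\mu$ on $F$, put $\Theta(\rho,\mu)=\E_{v\sim\mu}P_n\Gamma_{\rho,v}$. This function is continuous, convex in $\rho$ and linear in $\mu$. Moreover, $\Theta(\mu,\mu)=0$: the $\Lambda$ term vanishes by antisymmetry, and
\[
\tfrac12\E_{\omega,v\sim\mu}(f_\omega-f_v)^2=\E_{v\sim\mu}(f_\mu-f_v)^2
\]
pointwise. By the minimax theorem, $\min_\rho\max_\mu\Theta=\max_\mu\min_\rho\Theta\le0$. Approximating the weights of an optimal $\rho$ by rationals gives \eqref{eq:estimator}.

\paragraph*{The effect of truncation.}
Since $|\E[Y\mid X]|\le1$, for any predictor $f$ and any $a\ge1$ we have
\begin{equation}\label{eq:clip}
R([f]_a)+\E(|f(X)|-a)_+^2\le R(f).
\end{equation}
In particular $R(f_v)\le R(v)$, which is the first inequality of the theorem. Fix a deterministic $v$ with $R(f_v)\le\inf_\omega R(f_\omega)+1/n$. For $\rho\in\mathcal M$, let
\[
\alpha=\E_{\omega\sim\rho}P(f_\omega-f_v)^2,\qquad\beta=P(|f_\rho|-1)_+^2.
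\]

\paragraph*{A lower bound on $P\Gamma_{\rho,v}$.}
The untruncated difference of losses is $Q=(f_\omega-f_v)(f_\omega+f_v-2Y)$. It satisfies
\[
\E[Q^2\mid X]\le(f_\omega-f_v)^2\,\E[(6+2|Y|)^2\mid X]\le64(f_\omega-f_v)^2.
\]
As $|Q-[Q]_{64}|\le Q^2/256$, we obtain $P\Lambda(f_\omega,f_v,y)\ge R(f_\omega)-R(f_v)-\frac14P(f_\omega-f_v)^2$. The bias--variance identity gives $\E_{\omega\sim\rho}R(f_\omega)=R(f_\rho)+\alpha-P(f_\rho-f_v)^2$. Combining these with \eqref{eq:clip},
\begin{equation}\label{eq:curvature}
P\Gamma_{\rho,v}\ge R(f_\rho)-R(f_v)+\frac\alpha4\ge R([f_\rho]_1)-R(f_v)+\frac\alpha4+\beta.
\end{equation}

\paragraph*{An upper bound on $D$.}
If $|\ip{v}{x}|\le2$, then $\min\{1,|\ip{\omega-v}{x}|\}\le|f_\omega(x)-f_v(x)|$. If $|\ip{v}{x}|>2$, then
\[
1\le|f_v(x)|-1\le|f_\rho(x)-f_v(x)|+(|f_\rho(x)|-1)_+.
\]
By Jensen's inequality, the second case has probability at most $2\alpha+2\beta$. Therefore
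\begin{equation}\label{eq:Dbound}
\E_{\omega\sim\rho}D(\omega-v)\le3\alpha+2\beta.
\end{equation}

\paragraph*{Completing the proof.}
Take $\rho=\widehat\rho$. On the event of Lemma~\ref{lem:deviation}, the bounds \eqref{eq:estimator}, \eqref{eq:curvature} and \eqref{eq:Dbound} give
\[
R(\widehat f)-R(f_v)+\frac\alpha4+\beta\le\frac1n+\frac{3\alpha+2\beta}{12}+c\,\frac{d+\log(1/\delta)}n.
\]
The terms in $\alpha$ and $\beta$ on the right are absorbed by those on the left, and the theorem follows. \qed

\appendix

\section{Proofs of Lemmas Supporting Theorem~\ref{thm:nonlinear}}\label{app:lemmas}

We use three standard facts.
\begin{itemize}
\item[(F1)] Let $T\subset\R^{n+1}$ be bounded, let the $\varphi_i$ be $1$-Lipschitz with $\varphi_i(0)=0$, and let $F$ be convex and non-decreasing. Then
\[
\E F\Big(\sup_{t\in T}\Big[t_0+\sum_i\eps_i\varphi_i(t_i)\Big]\Big)\le\E F\Big(\sup_{t\in T}\Big[t_0+\sum_i\eps_it_i\Big]\Big).
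\]
This is the form established, one coordinate at a time, in the proof of \cite[Theorem 4.12]{LT}.
\item[(F2)] If a family $\mathcal C$ of subsets of a finite set $I$ has VC dimension at most $V\ge1$, then $\E\sup_{C\in\mathcal C}\sum_{i\in C}\eps_i\lesssim\sqrt{V|I|}$ \cite[Section 8.3]{Ve}.
\item[(F3)] If $T\subset\R^n$ and $\|t\|^2\le j$ on $T$, then $S=\sup_{t\in T}\sum_i\eps_it_i$ satisfies $\Pr(S>\E S+s)\le e^{-s^2/(8j)}$ for $s>0$ \cite[Theorem 6.10]{BLM}. Hence $\E e^{\lambda(S-\E S)}\le2e^{c\lambda^2j}$ for $\lambda>0$.
\end{itemize}

\subsection{Proof of Lemma~\ref{lem:offset}}

Write
\[
G(u)=\sum_i\eps_i\varphi_i(\ip{u}{x_i}),\qquad N(u)=\sum_i\min\{1,\ip{u}{x_i}^2\},\qquad T_j=\{u:N(u)\le j\}.
\]
The main step is to prove that, for an absolute constant $c_0$, all $j\ge2d$ and all $\lambda>0$,
\begin{equation}\label{eq:level}
\E\exp\Big(\lambda\sup_{u\in T_j}G(u)\Big)\le\exp\big(c_0(d+\lambda^2j)\big).
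\end{equation}

\paragraph*{Leverage scores.}
For $A\subseteq\{1,\dots,n\}$, let $M_A=\sum_{i\in A}x_ix_i^\T$ and
\[
h_i(A)=\sup\{\ip{u}{x_i}^2:u^\T M_Au\le1\}\in[0,\infty].
\]
If $h_i(A)<\infty$, then $x_i$ lies in the range of $M_A$ and $h_i(A)=x_i^\T M_A^\dagger x_i$, where $\dagger$ denotes the pseudoinverse. We have
\begin{equation}\label{eq:leverage}
\sum_{i\in A}h_i(A)=\operatorname{rank}M_A\le d,\qquad\min\{1,h_i(A)\}\le2h_i(A\cup\{i\}).
\end{equation}
For the second inequality, suppose $u^\T M_Au\le1$ and put $g=\ip{u}{x_i}$. Then $u/\sqrt{1+g^2}$ is feasible for $A\cup\{i\}$, so $h_i(A\cup\{i\})\ge g^2/(1+g^2)\ge\frac12\min\{1,g^2\}$.

Call $A$ \emph{good} if $\sum_{i=1}^n\min\{1,h_i(A)\}\le12j$, and let $T_j(A)=\{u\in T_j:u^\T M_Au\le4d\}$.

\paragraph*{Covering by random ellipsoids.}
Let $A$ contain each index independently with probability $p=d/j\le1/2$. We claim that for every $u\in T_j$,
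\begin{equation}\label{eq:cover}
\Pr\nolimits_A\big(A\text{ is good and }u\in T_j(A)\big)\ge e^{-3d}.
\end{equation}
The set $J=\{i:|\ip{u}{x_i}|>1\}$ has at most $j$ elements. So $A\cap J=\emptyset$ with probability at least $(1-p)^j\ge e^{-2d}$. Condition on this event. Then
\[
\E\,u^\T M_Au=p\sum_{i\notin J}\ip{u}{x_i}^2\le pj=d.
\]
For $i\notin J$, the event $\{i\in A\}$ has probability $p$ and is independent of the set $A\cup\{i\}$. As in \cite{CLM}, this and \eqref{eq:leverage} give
\[
\E\sum_{i=1}^n\min\{1,h_i(A)\}\le|J|+2\sum_{i\notin J}\E\,h_i(A\cup\{i\})=|J|+\frac2p\,\E\sum_{i\in A}h_i(A)\le3j.
\]
By Markov's inequality, the event in \eqref{eq:cover} has conditional probability at least $1/2$. This proves the claim.

It follows from \eqref{eq:cover} that, for every realization of the signs,
\begin{equation}\label{eq:average}
\exp\Big(\lambda\sup_{u\in T_j}G(u)\Big)\le e^{3d}\,\E_A\Big[\mathbf 1_{\{A\text{ good}\}}e^{\lambda S_A}\Big],\qquad\text{where }S_A=\sup_{u\in T_j(A)}G(u).
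\end{equation}

\paragraph*{A single ellipsoid.}
Fix a good $A$ and let $I=\{i:h_i(A)>1\}$. Then $|I|\le12j$ and $\sum_{i\notin I}h_i(A)\le12j$. For the indices outside $I$, (F1) and the Cauchy--Schwarz inequality give
\[
\E\sup_{u\in T_j(A)}\sum_{i\notin I}\eps_i\varphi_i(\ip{u}{x_i})\le\E\sup_{u^\T M_Au\le4d}\Big\langle u,\sum_{i\notin I}\eps_ix_i\Big\rangle\le\Big(4d\sum_{i\notin I}h_i(A)\Big)^{1/2}\le\sqrt{48dj}.
\]
For the indices in $I$, write each $\varphi_i$ as a difference of two continuous non-decreasing functions with values in $[-1,1]$. By symmetry of the signs, it is enough to treat one such family $\psi_i$. We have
\[
\psi_i(s)=-1+\int_{-1}^1\mathbf 1_{\{\psi_i(s)>t\}}\,dt.
\]
For fixed $t$, the set $\{s:\psi_i(s)>t\}$ has the form $(\tau_i,\infty)$ with $\tau_i\in[-\infty,\infty]$. The family of sets $\{i\in I:\ip{u}{x_i}>\tau_i\}$, $u\in\R^d$, has VC dimension at most $d+1$. Applying (F2) and integrating over $t$ bounds the contribution of $I$ by $c\sqrt{dj}$.

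Thus $\lambda\E S_A\lesssim\lambda\sqrt{dj}\le d+\lambda^2j$. Admissibility gives $|\varphi_i(s)|\le\min\{1,|s|\}$, so $\sum_i\varphi_i(\ip{u}{x_i})^2\le j$ on $T_j$. By (F3), $\E e^{\lambda S_A}\le\exp(c(d+\lambda^2j))$. Together with \eqref{eq:average}, this proves \eqref{eq:level}.

\paragraph*{Peeling.}
Let $j_l=2^ld$ for $l\ge1$. If $l$ is the smallest index with $u\in T_{j_l}$, then $N(u)\ge j_l/2-d$. With $\lambda=\lambda_\gamma=\gamma/(4c_0)$, \eqref{eq:level} yields
\[
\E\exp\Big(\lambda\sup_u[G(u)-\gamma N(u)]\Big)\le e^{(c_0+\lambda\gamma)d}\sum_{l\ge1}\exp\Big(-\frac{\gamma^22^ld}{16c_0}\Big)\le e^{C_\gamma d}.
\]
The supremum is non-negative, as $u=0$ shows, so the bound also holds for smaller $\lambda$. \qed

\subsection{Proof of Lemma~\ref{lem:deviation}}

Let $\gamma=1/96$ and $Z_i=(X_i,Y_i)$. Define
\[
\nu_\omega(x,y)=\min\{1,(1+|y|)^2\ip{\omega-v}{x}^2\},\qquad\nu_\rho=\E_{\omega\sim\rho}\nu_\omega,\qquad\Phi_\rho=\Gamma_{\rho,v}-\gamma\nu_\rho.
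\]
Since $\E[(1+|Y|)^2\mid X]\le4$, Jensen's inequality conditionally on $X$ gives $P\nu_\omega\le4D(\omega-v)$. Put
\[
U=n\sup_{\rho\in\mathcal M}\big[(P-P_n)\Gamma_{\rho,v}-2\gamma P\nu_\rho\big]=n\sup_{\rho\in\mathcal M}\big[(P-P_n)\Phi_\rho-\gamma(P+P_n)\nu_\rho\big].
\]
By Markov's inequality, it suffices to show that $\E e^{\lambda U}\le e^{cd}$ for some absolute constant $\lambda>0$.

\paragraph*{Symmetrization.}
Introduce an independent copy $Z_1',\dots,Z_n'$ of the sample. By Jensen's inequality, and by exchanging $Z_i$ with $Z_i'$ at random,
\[
\E e^{\lambda U}\le\E\exp\Big(\lambda\sup_\rho\sum_i\big[\eps_i(\Phi_\rho(Z_i')-\Phi_\rho(Z_i))-\gamma\nu_\rho(Z_i')-\gamma\nu_\rho(Z_i)\big]\Big)\le\E e^{2\lambda W},
\]
where $W=\sup_\rho\sum_i[\eps_i\Phi_\rho(Z_i)-\gamma\nu_\rho(Z_i)]$. The last step is the Cauchy--Schwarz inequality.

Now condition on the sample. Separating the part of $\Phi_\rho$ that is linear in $\rho$, we get $W\le W_1+W_2$, where
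\begin{align*}
W_1&=\sup_{\omega\in\R^d}\sum_i\Big[\eps_i\Big(\Lambda(f_\omega,f_v,y)-\tfrac12(f_\omega-f_v)^2-\gamma\nu_\omega\Big)(Z_i)-\tfrac\gamma2\nu_\omega(Z_i)\Big],\\
W_2&=\sup_{\rho\in\mathcal M}\sum_i\Big[\eps_i(f_\rho-f_v)^2(X_i)-\tfrac\gamma2\nu_\rho(Z_i)\Big].
\end{align*}
The map $t\mapsto t^2$ is $12$-Lipschitz on $[-6,6]$. By (F1), replacing $(f_\rho-f_v)^2$ with $12(f_\rho-f_v)$ can only increase the exponential moments of $W_2$. The resulting expression is linear in $\rho$. So $\E e^{4\lambda W_2}\le\E e^{4\lambda W_3}$, where
\[
W_3=\sup_{\omega\in\R^d}\sum_i\big[12\eps_i(f_\omega-f_v)(X_i)-\tfrac\gamma2\nu_\omega(Z_i)\big].
\]

\paragraph*{Applying Lemma~\ref{lem:offset}.}
Let $x_i=(1+|Y_i|)X_i$, $u=\omega-v$ and $s=\ip{u}{x_i}$. Then
\[
\nu_\omega(Z_i)=\min\{1,s^2\},\qquad f_\omega(X_i)=\Big[\ip{v}{X_i}+\frac{s}{1+|Y_i|}\Big]_3.
\]
The coefficients of $\eps_i$ in $W_1$ and $W_3$ are therefore functions of $s$ that vanish at $0$.

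On $[-3,3]$, the map $t\mapsto\Lambda(t,f_v(X_i),Y_i)$ is $6(1+|Y_i|)$-Lipschitz, is monotone on each side of $Y_i$, and takes values in $[-64,64]$. Hence, as a function of $s$, the $\Lambda$ term is $6$-Lipschitz with total variation at most $256$. The corresponding constants are $6$ and $18$ for $\frac12(f_\omega-f_v)^2$, $2$ and $2$ for $\nu_\omega$, and $12$ and $72$ for $12(f_\omega-f_v)$.

All coefficients thus become admissible after division by $300$. Lemma~\ref{lem:offset} with parameter $\gamma/600$ gives $\E e^{4\lambda W_1}\le e^{cd}$ and $\E e^{4\lambda W_3}\le e^{cd}$ for an absolute $\lambda>0$, uniformly over the sample. Finally, $\E e^{2\lambda W}\le(\E e^{4\lambda W_1}\,\E e^{4\lambda W_2})^{1/2}\le e^{cd}$. \qed

\section{Proof of Proposition~\ref{prop:extra}}\label{app:extra}

\paragraph*{Part (a).}
The argument is standard. Assume $m=1$, and use \eqref{eq:wellspec} and \eqref{eq:wellexcess}.

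First take $k=d$ and $\theta^2=\min\{1/4,d/(8n)\}$. Since $\E H\ge1/4$ and $H\le1$, we have $\Pr(H\ge1/8)\ge1/8\ge\delta$. This gives the bound $\min\{1,d/n\}$.

Next take $k=1$ and $\theta^2=\min\{1/4,\log(1/(4\delta))/(4n)\}$. The Kullback--Leibler divergence between the two laws of the sample is at most $4n\theta^2$. By \cite[Theorem 2.2]{Ts}, for one value of $\sigma$ we have $\Pr(H=1)\ge\frac14e^{-4n\theta^2}\ge\delta$. Since $\log(1/(4\delta))\ge\frac13\log(1/\delta)$, this gives the bound $\min\{1,\log(1/\delta)/n\}$. The larger of the two bounds yields the claim.

\paragraph*{Part (b).}
If $n=1$, output zero. Otherwise, let $n_1=\lfloor n/2\rfloor$ and $\widehat m=\max_{i\le n_1}|Y_i|\le m$. Let $q$ be the probability that a fresh response exceeds $\widehat m$ in absolute value. Then $\Pr(q>t)\le(1-t)^{n_1}$, so $q\le\log(2/\delta)/n_1$ with probability at least $1-\delta/2$.

If $\widehat m=0$, output zero, whose risk is at most $m^2q$. Otherwise, let $\widetilde f$ be the estimator \eqref{eq:estimator} with parameter $\widehat m$, computed from the pairs $(X_i,[Y_i]_{\widehat m})$ with $i>n_1$. Let $R'$ denote the risk for the response $[Y]_{\widehat m}$. Splitting according to whether $|Y|\le\widehat m$ gives
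\[
R(\widetilde f)\le R'(\widetilde f)+4m^2q,\qquad R'\big([\ip{v}{\cdot}]_{3\widehat m}\big)\le R(v)+16m^2q\quad\text{for all }v\in\R^d.
\]
It remains to apply Theorem~\ref{thm:nonlinear} at level $\delta/2$, conditionally on the first $n_1$ observations. \qed

\end{document}
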